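\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\WF}{\operatorname{WF}_A}
\let\epsilon\varepsilon
\let\phi\varphi

\title[Zero solutions in slabs and Runge pairs]{Zero solutions in slabs and Runge pairs for operators with irreducible principal part}
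\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a constant coefficient partial differential operator with irreducible principal part has smooth zero solutions supported in arbitrarily thin slabs about each of its characteristic hyperplanes, whatever its lower order terms are. We determine exactly the principal parts for which all operators have such solutions with finite order of growth. In three variables we also determine the individual operators, by means of intersection numbers of curves at infinity. As an application, we characterize Runge pairs geometrically for operators with irreducible principal part and finitely many characteristic directions, under a nondegeneracy condition if there are several. Together with the Lax--Malgrange theorem, this covers an open and dense set of operators of each order in three variables. We obtain corresponding results for smooth Whitney jets, and we show that the hypothesis on the principal part cannot be omitted.
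\end{abstract}

\maketitle

\section{Introduction}

Let $P(D)$ be a linear partial differential operator with constant coefficients and principal part $P_m$, and let $X_1\subset X_2$ be open subsets of $\R^d$. For elliptic $P$, the extension of Runge's theorem due to Lax \cite{Lax} and Malgrange \cite{Mal} tells exactly when the zero solutions on $X_1$ are limits of zero solutions on $X_2$: no compact connected component of $\R^d\setminus X_1$ may lie in $X_2$. For general $P$ the problem has a dual formulation in terms of supports, due to Tr\`eves \cite{Tre} for open sets and to Cia\'s and Kalmes \cite{CK1} for smooth Whitney jets on closed sets. Uniqueness theorems turn the dual condition into sufficient geometric conditions. To prove that these are necessary, one has to construct zero solutions with small support. H\"ormander's solutions supported by a characteristic half space \cite[Theorem 8.6.7]{Hor1} exist for every non-elliptic $P$, but their supports are too large for this purpose. One needs a \emph{slab solution with normal $N$}, that is, a non-zero $u\in C^\infty(\R^d)$ with $P(D)u=0$ whose support lies in a set $\{x\colon|\langle x,N\rangle|\leq\epsilon\}$.

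Slab solutions were used by Jones \cite{Jon} for the heat operator, and the case of two variables is contained in the work of Cohoon \cite{Coh}. Kalmes \cite{Kal21} constructed them for a class of operators including the parabolic ones, and characterized Runge pairs for the members of this class with a single characteristic direction. His construction is also the basis of \cite[Theorem B]{CK1}. The most general existence result known to us is that of Cia\'s and Kalmes \cite{CK2}, which also treats tubes of higher codimension. For slabs, all these results require a vector $v\in\R^d$ with
\begin{equation}\label{eq:old}
P_m(v)\neq0\quad\text{and}\quad P_m(sN+tv)=P_m(v)\,t^m\qquad(s,t\in\R).
\end{equation}
In other words, some line has to meet the projective hypersurface $\{P_m=0\}$ at $N$ only. This is a severe restriction. A smooth plane curve of degree $m\geq3$ has at most finitely many such points $N$, and it has only countably many even if the line may be replaced by an arbitrary algebraic curve.

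We show that no condition of this kind is needed. A function $u$ is said to be of \emph{finite order} if $|u(x)|\leq C\exp(|x|^\rho)$ for some $C,\rho>0$. Irreducibility always refers to $\C[\xi_1,\ldots,\xi_d]$.

\begin{thmA}
Let $d\geq2$, let $P_m$ be a non-zero form of degree $m\geq1$, and let $N\in\R^d$ be a unit vector. The following are equivalent.
\begin{itemize}
\item[(i)] Every irreducible factor of $P_m$ vanishes at $N$.
\item[(ii)] For every $P$ with principal part $P_m$ and every $\epsilon>0$ there is $u\in C^\infty(\R^d)$ of finite order with $P(D)u=0$ and $\supp u=\{x\colon|\langle x,N\rangle|\leq\epsilon\}$.
\item[(iii)] Every $P$ with principal part $P_m$ has a slab solution of finite order with normal $N$.
\end{itemize}
\end{thmA}

Condition \eqref{eq:old} implies (i), since every hypersurface meets every line. If $P_m$ is irreducible, (i) merely says that $N$ is characteristic, which is necessary by Holmgren's theorem. When (i) fails, the lower order terms matter, and in three variables we can say precisely how. The notion of a negative end is explained in Definition \ref{def:end}.

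\begin{thmB}
Let $P\in\C[\xi_1,\xi_2,\xi_3]$ be irreducible, let $V\subset\C^3$ be its zero set, and let $N\in\R^3$ be a unit vector with $P_m(N)=0$. Then $P$ has a slab solution of finite order with normal $N$ if and only if at least one of the following holds.
\begin{itemize}
\item[(a)] $V$ contains an algebraic curve whose only point at infinity is given by $N$.
\item[(b)] $V$ has a negative end relative to $N$.
\end{itemize}
In this case every slab $\{x\colon|\langle x,N\rangle|\leq\epsilon\}$, $\epsilon>0$, is the support of such a solution.
\end{thmB}

A reducible polynomial has a slab solution of finite order exactly when one of its factors does, as one sees by regularizing the solution and applying the factors successively. So Theorem B decides the question for all operators in three variables.

We turn to Runge approximation. Nondegenerate characteristic directions are defined in Section \ref{sec:prel}. We say that $P$ is of \emph{class $\mathcal F$} if it is non-elliptic and has finitely many characteristic directions, of which at most one is degenerate. In particular, every operator with a single characteristic direction is of class $\mathcal F$.

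\begin{thmC}
Let $P$ be of class $\mathcal F$ with irreducible principal part. Let $X_1\subset X_2\subset\R^d$ be open, with $X_2$ $P$-convex for supports (for instance, $X_2=\R^d$). The following are equivalent.
\begin{itemize}
\item[(i)] The restrictions of $\D'_P(X_2)$ are dense in $\D'_P(X_1)$.
\item[(ii)] $X_1$ is $P$-convex for supports, and the restrictions of $\E_P(X_2)$ are dense in $\E_P(X_1)$.
\item[(iii)] If $H$ is a characteristic hyperplane, no compact connected component of $H\setminus X_1$ lies in $X_2$.
\end{itemize}
\end{thmC}

For $d=3$ these hypotheses are generic among non-elliptic operators. By Sard's theorem, the irreducible complex forms $P_m$ for which $0$ is a regular value of $P_m\colon S^2\to\C$ are open and dense among all forms of degree $m$. Such a form is either elliptic (never if $m$ is odd) or of class $\mathcal F$. Hence Theorem C and the Lax--Malgrange theorem together characterize Runge pairs for an open and dense set of operators of each order in three variables.

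The next result carries \cite[Theorem B]{CK1} over to the same operators.

\begin{thmD}
Let $P$ be as in Theorem C and let $F_1\subset F_2\subset\R^d$ be closed. Each of the following assertions implies the next one.
\begin{itemize}
\item[(i)] If $H$ is a characteristic hyperplane, no bounded connected component of $H\setminus F_1$ lies in $F_2$.
\item[(ii)] $(F_1,F_2)$ is a $P$-Runge pair for smooth Whitney jets.
\item[(iii)] If $\Sigma$ is an open slab with characteristic normal, no bounded connected component of $\Sigma\setminus F_1$ lies in $F_2$.
\end{itemize}
All three are equivalent if $d\geq3$, $F_2=\R^d$, and $\partial F_1$ is a $C^1$-hypersurface without characteristic normals.
\end{thmD}

Our construction does not solve a Cauchy problem. We blow up the point at infinity given by $N$ until a curve at infinity of $V$ becomes contractible in the sense of Grauert \cite{Gra}. This yields a bounded holomorphic function on a large part of $V$, which we integrate against exponentials. The converse in Theorem B rests on Goodman's description of affine surfaces \cite{Goo}. Intersection numbers at infinity have been used before to study the growth of polynomials, see Mondal \cite{Mon} and Xie \cite{Xie}. The way in which slab solutions obstruct approximation is taken from \cite{Jon,Kal21,CK1}. The finite order condition is an assumption only in our non-existence results, and we do not know whether it can be dropped there.

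Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:general} contains an existence criterion and a non-existence criterion for arbitrary operators. We evaluate both in Section \ref{sec:three} and deduce Theorems A and B. Section \ref{sec:runge} contains the proofs of Theorems C and D, and an example of two operators with the same principal part and a single characteristic direction which have different Runge pairs.

\section{Preliminaries}\label{sec:prel}

Throughout, $d\geq2$, $P$ is a non-constant polynomial of degree $m$, $\check P(\xi)=P(-\xi)$, and $D=-i\partial$. The letters $C,c$ stand for positive constants which may change from line to line. For open $X$ we write $\E_P(X)$ and $\D'_P(X)$ for the kernels of $P(D)$ in $C^\infty(X)$ and $\D'(X)$. Closed sets $F_1\subset F_2$ form a \emph{$P$-Runge pair for smooth Whitney jets} if the kernel of $P(D)$ in the Fr\'echet space of Whitney jets on $F_2$ restricts to a dense subspace of the corresponding kernel on $F_1$.

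\begin{theorem}\label{thm:dual}
\begin{itemize}
\item[(a)] {\rm\cite[Theorem 5]{CK1}} Closed sets $F_1\subset F_2$ form a $P$-Runge pair for smooth Whitney jets if and only if every $u\in\E'(\R^d)$ with $\supp u\subset F_2$ and $\supp\check P(D)u\subset F_1$ has support in $F_1$.
\item[(b)] {\rm\cite[Theorem 26.1]{Tre}, \cite[Theorem 6]{Kal21}} Let $X_1\subset X_2$ be open, with $X_2$ $P$-convex for supports. Assertion (ii) of Theorem C holds if and only if every $u\in\E'(X_2)$ with $\supp\check P(D)u\subset X_1$ has support in $X_1$. It implies assertion (i) of Theorem C.
\end{itemize}
\end{theorem}

A \emph{characteristic direction} is a real line $\R N$ with $P_m(N)=0$. It is \emph{nondegenerate} if there is $\mu\in\N$ such that $c|\theta|^\mu\leq|P_m(N+\theta)|\leq C|\theta|^\mu$ for all small real $\theta\perp N$. We denote the analytic wave front set by $\WF$.

\begin{theorem}\label{thm:micro}
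Let $u\in\D'_P(X)$.
\begin{itemize}
\item[(a)] {\rm\cite[Theorems 8.5.6 and 8.6.1]{Hor1}} All covectors in $\WF(u)$ are characteristic. If an open ball with center $x$ misses $\supp u$ and $z\in\supp u$ lies on its boundary, then $(z,z-x)\in\WF(u)$.
\item[(b)] {\rm(Bony--Schapira \cite{BS})} If $\R N$ is a nondegenerate characteristic direction and $H$ is a hyperplane with normal $N$, then $\{x\in H\cap X\colon(x,N)\in\WF(u)\}$ is a union of connected components of $H\cap X$.
\end{itemize}
\end{theorem}

We also need some facts about a smooth complex projective surface $S$, for which we refer to \cite{BHPV}. A set of irreducible compact curves is called \emph{negative definite} if its intersection matrix is, and the empty set counts as negative definite. The curves contracted to points by a birational morphism form a negative definite set. Conversely, by \emph{Grauert's criterion} \cite[Theorem III.2.1]{BHPV}, a connected curve $\Gamma\subset S$ whose components form a negative definite set can be contracted to a point of a normal complex analytic surface. In particular, some connected neighborhood of $\Gamma$ carries a bounded holomorphic function $f\not\equiv0$ which vanishes on $\Gamma$.

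By the Hodge index theorem, two disjoint curves in $S$ cannot both support divisors of positive self-intersection, and the preimage of a hyperplane section under a birational morphism is connected. The following lemma is essentially due to Goodman \cite{Goo}.

\begin{lemma}\label{lem:goodman}
If a connected curve $\Delta\subset S$ supports a divisor of positive self-intersection, there is a proper morphism from $S\setminus\Delta$ to some $\C^M$.
\end{lemma}

\begin{proof}
The intersection matrix of $\Delta$ is irreducible and has non-negative entries off the diagonal. Its largest eigenvalue is positive, and by the Perron--Frobenius theorem it has an eigenvector with positive entries. Rational approximation gives an effective divisor $G$ with support $\Delta$ which has positive intersection number with each of its components. So $\mathcal O_G(G)$ is ample, and hence $|kG|$ has no base points for large $k$ \cite[Example 1.2.30]{Laz}. Under the associated morphism to projective space, $\Delta$ is the preimage of a hyperplane.
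\end{proof}

\section{Slab solutions for arbitrary operators}\label{sec:general}

In this section and the next one we rotate coordinates so that $N=e_1$. We write $x=(t,y)\in\R\times\R^{d-1}$ and $\zeta=(\lambda,\eta)\in\C\times\C^{d-1}$. We denote by $V$ the complex zero set of $P$, and by $p\in\PP^d$ the point at infinity of the $\lambda$-axis.

\begin{definition}
A \emph{generating function} for $P$ is an entire function $w\not\equiv0$ on $\C\times\C^{d-1}$ such that $P(\lambda,D_y)w=0$ and, for some $a\in(0,1)$,
\[|w(\lambda,y)|\leq C\exp\big(C(1+|\lambda|)^a(1+|y|)\big).\]
\end{definition}

The next proof follows the classical construction of Tychonoff for the heat equation.

\begin{prop}\label{prop:gen}
If $P$ has a generating function, then for every $\epsilon>0$ there is $u\in\E_P(\R^d)$ of finite order with $\supp u=[-\epsilon,\epsilon]\times\R^{d-1}$.
\end{prop}

\begin{proof}
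Write $w=\sum_jw_j(y)\lambda^j$. Choose $k\in\N$ and $\sigma$ with $s:=1+1/k<\sigma<1/a$, and put $\rho=1/(1-a\sigma)$. Cauchy's estimate on the circle $|\lambda|=j^\sigma$ and Young's inequality give
\begin{equation}\label{eq:coeff}
|w_j(y)|\leq Cj^{-\sigma j}\exp\big(Cj^{a\sigma}(1+|y|)\big)\leq Ce^jj^{-\sigma j}\exp\big(C(1+|y|)^\rho\big)
\end{equation}
for $j\geq1$ and $y\in\C^{d-1}$. Let $\phi(t)=\exp(-(\epsilon^2-t^2)^{-k})$ for $|t|<\epsilon$ and $\phi(t)=0$ otherwise. This is a Gevrey function of order $s$, that is, $|\phi^{(j)}|\leq C^{j+1}j^{sj}$. Since $s<\sigma$, the series
\[u(t,y)=\sum_{j\geq0}w_j(y)\,D_t^j\phi(t)\]
converges in $C^\infty(\R^d)$. Its sum is of finite order and vanishes for $|t|\geq\epsilon$. The Fourier transform of $u$ in $t$ is $w(\lambda,y)\hat\phi(\lambda)$, so $u\neq0$ and $P(D)u=0$.

In a complex neighborhood of each point of $(-\epsilon,\epsilon)$ we have $|\phi^{(j)}|\leq C^{j+1}j!$. By \eqref{eq:coeff}, $u$ is therefore real analytic in the open slab, and its support is the whole closed slab.
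\end{proof}

\begin{corollary}\label{cor:curve}
If $V$ contains an algebraic curve $Z$ whose only point at infinity is $p$, then $P$ has a generating function.
\end{corollary}

\begin{proof}
On $Z$ we have $\eta=o(|\lambda|)$ at infinity. By Puiseux expansion, $|\eta|\leq C(1+|\lambda|)^a$ on $Z$ for some $a\in(0,1)$. Thus $\lambda\colon Z\to\C$ is a finite branched covering. Put
\[w(\lambda,y)=\sum_{(\lambda,\eta)\in Z}e^{i\langle y,\eta\rangle}\]
for all but finitely many $\lambda$, and extend $w$ by Riemann's theorem. Then $w$ is a generating function, since $w(\lambda,0)$ is the number of sheets.
\end{proof}

We come to the obstruction. For $a\in(0,1)$ we assign the weight $j+a|\alpha|$ to the monomial $\lambda^j\eta^\alpha$. We write $\deg_ag$ for the largest weight occurring in a polynomial $g$.

\begin{prop}\label{prop:obstruction}
Suppose that for every rational $a\in(0,1)$ there are $n\in\N$ and polynomials $q,g$ with
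\begin{equation}\label{eq:obs}
q\equiv1\ \operatorname{mod}\ (\lambda,P),\qquad\lambda^nq\equiv g\ \operatorname{mod}\ P,\qquad\deg_ag<n.
\end{equation}
Then $P$ has no slab solution of finite order with normal $e_1$.
\end{prop}

\begin{proof}
Let $u$ be such a solution, supported in $|t|\leq\epsilon$, with $|u(x)|\leq C\exp(|x|^\rho)$. Take an even integer $\kappa>\rho$. With $\gamma(y)=\exp(-M\sum_jy_j^\kappa)$, put
\[w(\lambda,z)=\iint e^{-it\lambda}u(t,y)\gamma(z-y)\,dy\,dt.\]
We have $\operatorname{Re}(z_j-y_j)^\kappa\geq\frac12y_j^\kappa-C|z_j|^\kappa$ for real $y_j$ and complex $z_j$. Hence $w$ is entire and $|w(\lambda,z)|\leq C\exp(\epsilon|\lambda|+C|z|^\kappa)$. All derivatives of $\gamma$ decay like $\exp(-c|y|^\kappa)$, so we may integrate by parts and obtain $P(\lambda,D_z)w=0$. After normalization, $\gamma$ is an approximate identity as $M\to\infty$, so $w\not\equiv0$ for large $M$.

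Dividing by a power of $\lambda$, we may assume that $w(0,z)\neq0$ for some $z$ with $|z|\leq1$. We fix this $z$ and put $a=1-1/\kappa$. Cauchy's estimates on polydiscs of radius $|\alpha|^{1/\kappa}$ give
\begin{equation}\label{eq:cauchy}
|D_z^\alpha w(\lambda,z)|\leq C^{1+|\alpha|}e^{\epsilon|\lambda|}|\alpha|^{a|\alpha|}\qquad(|\lambda|\geq1).
\end{equation}

Let $n,q,g$ satisfy \eqref{eq:obs} for this $a$, with $\deg_ag\leq n-\delta$ and $\delta>0$. For $k\in\N$ consider the entire function $h_k(\lambda)=\big(q(\lambda,D_z)^kw\big)(\lambda,z)$. By \eqref{eq:obs},
\[h_k(0)=w(0,z),\qquad\lambda^{nk}h_k(\lambda)=\big(g(\lambda,D_z)^kw\big)(\lambda,z).\]
The moduli of the coefficients of $g^k$ have sum at most $C^k$, and each of its monomials satisfies $j+a|\alpha|\leq(n-\delta)k$. So \eqref{eq:cauchy} gives $|h_k(\lambda)|\leq C^kk^{-\delta k}$ on the circle $|\lambda|=k$. By the maximum principle, $|w(0,z)|\leq C^kk^{-\delta k}$ for all $k$, a contradiction.
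\end{proof}

\begin{corollary}\label{cor:minusone}
If some irreducible factor of the form $P_m$ does not vanish at $e_1$, then $P=P_m-1$ has no slab solution of finite order with normal $e_1$.
\end{corollary}

\begin{proof}
Write $P_m=AB$ with $B(e_1)=1$ and $b=\deg B\geq1$. Fix $a\in(0,1)$. Then $B=\lambda^b-B'$ with $\deg_aB'\leq b-(1-a)$. Since $AB\equiv1$ mod $P$, for each $j\in\N$ we have
\[\lambda^{bj}A\equiv\sum_{i=0}^{j-1}\lambda^{b(j-1-i)}B'^{\,i}+AB'^{\,j}\ \operatorname{mod}\ P.\]
If $j(1-a)\geq m$, the right-hand side has weight at most $bj-b$. Put $q=A\cdot B(0,\eta)$. Then $q\equiv AB\equiv1$ mod $(\lambda,P)$, and $\deg_aB(0,\eta)\leq ab<b$. Thus \eqref{eq:obs} holds with $n=bj$.
\end{proof}

\section{Slab solutions for operators in three variables}\label{sec:three}

Until the proof of Theorem A, let $d=3$ and let $P$ be irreducible with $P_m(e_1)=0$. Then $p$ lies in the closure $\overline V\subset\PP^3$, and in particular $\lambda$ is not constant on $V$. We fix any birational morphism $\pi\colon S\to\overline V$ from a smooth projective surface and put
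\[\Delta=\pi^{-1}(\overline V\setminus V),\qquad E=\pi^{-1}(p).\]
Then $\Delta$ is a connected curve and $\emptyset\neq E\subsetneq\Delta$. We regard $\lambda$ and $\eta$ as holomorphic functions on $S\setminus\Delta$. The functions
\[\alpha=\frac1{1+|\zeta|^2},\qquad\beta=\frac{1+|\eta|^2}{1+|\zeta|^2}\]
extend to real analytic functions on $\PP^3$, and hence on $S$, where their zero sets are $\Delta$ and $E$, respectively.

\begin{definition}\label{def:end}
An \emph{end} of $V$ relative to $N=e_1$ is a connected component $\Omega$ of $\Delta\setminus E$. It is \emph{negative} if the compact irreducible curves contained in $\Omega$ form a negative definite set.
\end{definition}

Since $\Delta$ is connected, the closure of every end meets $E$.

\begin{prop}\label{prop:negative}
If $V$ has a negative end $\Omega$, then $P$ has a generating function.
\end{prop}

\begin{proof}
\emph{Step 1: a bounded holomorphic function.} We modify $S$ by blowing up points of $E$, keeping the notation. This changes neither $\Delta\setminus E$ nor the intersection numbers of the compact curves in it. First we arrange that no two components of $\Delta$ which are not contained in $E$ meet at a point of $E$. Then the connected curve $\Gamma=\overline\Omega$ is disjoint from the closure $\Gamma'$ of the union of the other ends.

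A component of $\Gamma$ either lies in $\Omega$ or meets $E$. Blowing up a point of $E$ on a component of the second kind lowers its self-intersection, and leaves all other entries of the intersection matrix of $\Gamma$ unchanged. The new component still meets $E$, so this can be repeated as often as we like. The components of the first kind form a negative definite set. Hence, after finitely many steps, all components of $\Gamma$ together form a negative definite set.

By Grauert's criterion there are a connected open neighborhood $U$ of $\Gamma$ and a bounded holomorphic function $f\not\equiv0$ on $U$ which vanishes on $\Gamma$. We shrink $U$ so that it misses an open neighborhood $U'$ of $\Gamma'$, and we put $f=0$ on $U'$.

\emph{Step 2: the domain of $f$.} On $S\setminus(\Gamma\cup\Gamma')$ every zero of $\alpha$ is a zero of $\beta$. By the \L ojasiewicz inequality \cite[Chapter IV, Theorem 4.1]{Mal67}, there is an integer $k\geq2$ such that $\beta^k\leq C\alpha$ on the compact set $S\setminus(U\cup U')$. Outside $\Delta$ this reads
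\[(1+|\eta|^2)^k\leq C(1+|\eta|^2+|\lambda|^2)^{k-1},\]
and it implies $|\eta|\leq r(\lambda):=C_0(1+|\lambda|)^a$ with $a=1-1/k$ and some $C_0\geq1$. Therefore $f$ is holomorphic and bounded on
\[W=\{s\in S\setminus\Delta\colon|\eta|>r(\lambda)\}.\]
Near a point of $\Omega$, the quotient $|\eta|/|\zeta|$ is bounded below while $|\zeta|$ is large. So $W$ meets the connected set $U$, and $f\not\equiv0$ on $W$.

\emph{Step 3: the functions $w_{j,\ell}$.} There is a finite set $\Lambda\subset\C$ such that each $\lambda\notin\Lambda$ is a regular value of the function $\lambda$ on $S\setminus\Delta$, and the fiber $S_\lambda$ is the normalization of the plane curve $\{\eta\colon P(\lambda,\eta)=0\}$. For $j\in\N$, a linear form $\ell=\ell(\eta)$, and $\lambda\notin\Lambda$, put
\[w_{j,\ell}(\lambda,y)=\int_{S_\lambda}f^j\,e^{i\langle y,\eta\rangle}\,\bar\partial\chi\wedge d\ell.\]
Here $\chi$ is a smooth function with compact support on $S_\lambda$ which equals $1$ near the compact set $\{|\eta|\leq r(\lambda)\}$. The integrand has compact support in $W$, and by Stokes' theorem the integral does not depend on $\chi$. It is entire in $y$. Since $P$ vanishes on $S_\lambda$, we have $P(\lambda,D_y)w_{j,\ell}=0$.

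For $\lambda$ in a small disc we may use a single function $\chi=\chi(\eta)$. The integrand is then a $\bar\partial$-closed $(1,1)$-form $\omega$ on the preimage of the disc, and its support is proper over the disc. For every test function $\psi$ on the disc,
\[\int\bar\partial\psi\wedge\omega\wedge d\lambda=\int d(\psi\,\omega\wedge d\lambda)=0.\]
So $w_{j,\ell}$ is holomorphic in $\lambda\notin\Lambda$.

To estimate it, take $\chi=\chi_0(\eta/r(\lambda))$, where $\chi_0$ equals $1$ near the closed unit ball and vanishes outside the ball of radius $2$. A plane curve of degree at most $m$ has area at most $Cr^2$ in a ball of radius $2r$, with $C$ depending only on $m$. Hence
\[|w_{j,\ell}(\lambda,y)|\leq C\,r(\lambda)\,e^{2r(\lambda)|y|}.\]
By Riemann's theorem, $w_{j,\ell}$ extends to an entire function. It is a generating function unless it vanishes identically.

\emph{Step 4: some $w_{j,\ell}$ is non-zero.} By Step 2 there are $\lambda\notin\Lambda$ and a connected component $G$ of $W\cap S_\lambda$ on which $f\not\equiv0$. On the boundary of $G$ we have $|\eta|=r(\lambda)$, so $|\eta|$ is unbounded on $G$ by the maximum principle. Thus $f\neq0$ at points of $S_\lambda$ with arbitrarily large $|\eta|$.

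Choose $\ell$ such that $|\eta|\leq C(1+|\ell|)$ on $S_\lambda$. For large $R$, the set $S_\lambda\cap\{|\ell|>R\}$ lies in $W$, and $\ell$ maps it onto $\{|z|>R\}$ as a finite unbranched covering. The power sums
\[\sigma_j(z)=\sum_{s\in S_\lambda,\ \ell(s)=z}f(s)^j\qquad(j\in\N)\]
are holomorphic for $|z|>R$. By Newton's identities, some $\sigma_j$ is not identically zero. As $|\eta|\to\infty$ on $S_\lambda$ we have $\alpha\to0$ and $\beta\to1$. So $S_\lambda$ accumulates only at points of $\Delta\setminus E$, where $f$ vanishes, and $\sigma_j(z)\to0$ as $z\to\infty$.

Consequently $\oint z^n\sigma_j(z)\,dz\neq0$ on large circles, for some integer $n\geq0$. Taking for $\chi$ a function of $\ell$, we obtain from Stokes' theorem
\[\big(\ell(D_y)^nw_{j,\ell}\big)(\lambda,0)=\int_\C\bar\partial\chi\wedge z^n\sigma_j(z)\,dz=-\oint z^n\sigma_j(z)\,dz\neq0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:affine}
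Suppose that $V$ has no negative end and contains no algebraic curve whose only point at infinity is $p$. Then \eqref{eq:obs} can be satisfied for every rational $a\in(0,1)$.
\end{prop}

\begin{proof}
\emph{Step 1: a partial compactification.} Let $R=\C[\lambda,\eta]/(P)$. Let $B\subset R[\lambda^{-1}]$ be the linear span of the monomials $\lambda^{-j}\eta^\nu$ with $j\geq a|\nu|$. Since $a$ is rational, $B$ is a finitely generated algebra by Gordan's lemma. Moreover $B[\lambda]=R[\lambda^{-1}]$. Gluing $V=\Spec R$ and $\Spec B$ along $\Spec R[\lambda^{-1}]$ gives a surface $Y$, and $\lambda$ extends to an affine morphism $Y\to\PP^1$. In particular, $Y$ is quasi-projective and not complete.

Considering the generators of $R$ where $|\lambda|\leq1$, and those of $B$ where $|\lambda|\geq1$, we see:
\begin{itemize}
\item[$(*)$] A subset of $V$ is relatively compact in $Y$, in the classical topology, if and only if $|\eta|\leq C(1+|\lambda|)^a$ on it for some $C$.
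\end{itemize}
A complete curve in $Y$ cannot lie in the affine fiber over $\infty$. By $(*)$ it would be the closure of a curve in $V$ whose only point at infinity is $p$. So $Y$ contains no complete curve.

It suffices to prove that $Y$ is affine. Indeed, in that case $H^1(Y,\lambda^*\mathcal O(-2))=0$, which in \v Cech terms means
\[R[\lambda^{-1}]=R+\lambda^{-2}B.\]
Write $\lambda^{-1}=-s+\lambda^{-2}h$ with a polynomial $s$ and $h\in B$, and put $q=1+\lambda s$. Then $\lambda^nq=\lambda^{n-1}h$ on $V$. For large $n$, the right-hand side is given by a polynomial of weight at most $n-1$. This is \eqref{eq:obs}.

To study $Y$, we embed it in a projective surface and resolve the birational map from $S$ to this surface. We obtain a smooth projective surface $S'$, a birational morphism $\sigma\colon S'\to S$, and an open set $Y'\subset S'$ with a proper birational morphism $Y'\to Y$. After further blow-ups, $\Delta'=S'\setminus Y'$ is a curve. The preimage of $V$ in $Y'$ is $V'=S'\setminus\sigma^{-1}(\Delta)$. By $(*)$,
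\[\sigma^{-1}(\Delta\setminus E)\subset\Delta'\subset\sigma^{-1}(\Delta).\]
Let $\Sigma$ be a connected component of $\Delta'$.

\emph{Step 2: $\Sigma$ is not contained in $\sigma^{-1}(E)$.} Assume that it is. Choose an open neighborhood $O$ of $\Sigma$ such that $\overline O\cap\Delta'=\Sigma$, $\beta\leq\frac12$ on $\overline O$, and $\overline O$ misses the finitely many compact curves in $V'$. The boundary $\partial O$ is a compact subset of $Y'$, so $(*)$ gives $|\eta|\leq C(1+|\lambda|)^a$ on $\partial O\cap V'$.

Since $\beta\leq\frac12$, we have $|\eta|\leq|\lambda|$ on $\overline O\cap V'$. Hence $\overline O$ meets each fiber of $\lambda\colon V'\to\C$ in a compact set. The maximum principle on these fibers gives $|\eta|\leq C(1+|\lambda|)^a$ on all of $O\cap V'$. By $(*)$ and properness, $O\cap V'$ is relatively compact in $Y'$. This is impossible, because $O\cap V'$ accumulates at $\Sigma$.

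\emph{Step 3: $\Sigma$ supports a divisor of positive self-intersection.} By Step 2, $\Sigma$ meets $\sigma^{-1}(\Omega)$ for some end $\Omega$. This set is connected and lies in $\Delta'$, so its closure is contained in $\Sigma$. As $\Omega$ is not negative, there is a divisor $G\neq0$ with compact support in $\Omega$ and $G^2\geq0$. Replacing its coefficients by their moduli, we may assume that $G$ is effective.

The divisor $G'=\sigma^*G$ is effective and supported in $\Sigma$, and $G'^2\geq0$. Its support misses $\sigma^{-1}(E)$, whereas $\Sigma$ meets this set because $\overline\Omega$ meets $E$. Since $\Sigma$ is connected, it has an irreducible component $Z$ with $Z\cdot G'>0$. Then $(kG'+Z)^2>0$ for large $k$.

\emph{Step 4: $Y$ is affine.} By Step 3 and the Hodge index theorem, $\Delta'$ is connected. Lemma \ref{lem:goodman} provides a proper morphism $Y'\to\C^M$. Its coordinates are regular functions on $Y'$, so they descend to the normalization $\widetilde Y$ of $Y$. The resulting morphism $\widetilde Y\to\C^M$ is proper. Its fibers are finite, since $\widetilde Y$ contains no complete curve. Hence it is a finite morphism, and $\widetilde Y$ is affine. By Chevalley's theorem \cite[6.7.1]{EGA}, the image $Y$ of $\widetilde Y$ under a finite surjective morphism is affine as well.
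\end{proof}

\begin{proof}[Proof of Theorem B]
If (a) or (b) holds, $P$ has a generating function by Corollary \ref{cor:curve} or Proposition \ref{prop:negative}, and Proposition \ref{prop:gen} applies. If neither holds, Propositions \ref{prop:affine} and \ref{prop:obstruction} show that there is no slab solution of finite order.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (ii) implies (iii), and (iii) implies (i) by Corollary \ref{cor:minusone}. Assume (i), and let $P$ have principal part $P_m$. By Proposition \ref{prop:gen} it suffices to find a generating function for $P$.

If $d=2$, then $P_m$ is a multiple of $\eta^m$, and Corollary \ref{cor:curve} applies to the curve $V$.

Let $d=3$. The principal part of a factor of $P$ divides $P_m$, so we may assume that $P$ is irreducible. By (i), every irreducible component of $\overline V\setminus V$ contains $p$. A component of $\Delta$ which is not contracted by $\pi$ is mapped onto one of these curves, and hence meets $E$. So all compact curves in $\Delta\setminus E$ are contracted by $\pi$, and they form a negative definite set. Thus every end is negative, and Proposition \ref{prop:negative} applies.

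Finally, let $d\geq4$. We claim that for a generic injective linear map $L\colon\C^2\to\C^{d-1}$ the form $P_m(\lambda,L\theta)$ in three variables is non-zero and satisfies (i). Let $A$ be an irreducible factor of $P_m$. If $A$ does not depend on $\lambda$, then $A(\lambda,L\theta)$ is a product of linear forms in $\theta$, and these vanish at $e_1$. Otherwise the projection of the hypersurface $\{A=0\}\subset\PP^{d-1}$ from $[e_1]$ to $\PP^{d-2}$ is dominant. Since $d-2\geq2$, the preimage of a generic line is irreducible by Bertini's theorem \cite[Theorem 3.3.1]{Laz}. So the plane curve $\{A(\lambda,L\theta)=0\}$ is irreducible, and it contains $[e_1]$. This proves the claim.

By the case $d=3$, the polynomial $P(\lambda,L\theta)$ has a generating function $\widetilde w$. The transpose ${}^tL\colon\C^{d-1}\to\C^2$ is surjective, so $w(\lambda,y)=\widetilde w(\lambda,{}^tLy)$ is a generating function for $P$.
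\end{proof}

\section{Runge pairs for operators with finitely many characteristic directions}\label{sec:runge}

We say that $P$ has \emph{thin solutions} for a unit vector $N$ if every slab $\{|\langle x,N\rangle|\leq\epsilon\}$, $\epsilon>0$, is the support of a function in $\E_P(\R^d)$. Reflection shows that $\check P$ then has the same property. By translation, we can prescribe a point $x_0$ and find $v\in\E_{\check P}(\R^d)$ with $v(x_0)\neq0$ which is supported in an arbitrarily thin slab about $x_0$ with normal $N$.

The first result of this section makes no assumption on the other characteristic directions. By Theorem A it applies to every characteristic vector of every operator with irreducible principal part.

\begin{prop}\label{prop:necessary}
Let $P$ have thin solutions for $N$.
\begin{itemize}
\item[(a)] Let $X_1\subset X_2$ be open, and let the restrictions of $\D'_P(X_2)$ be dense in $\D'_P(X_1)$. If $H$ is a hyperplane with normal $N$, no compact connected component of $H\setminus X_1$ lies in $X_2$.
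\item[(b)] Let $(F_1,F_2)$ be a $P$-Runge pair for smooth Whitney jets. If $\Sigma$ is an open slab with normal $N$, no bounded connected component of $\Sigma\setminus F_1$ lies in $F_2$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose that $K\subset X_2$ is such a component, and let $x_0\in K$. A compact component of a locally compact Hausdorff space has a basis of compact open neighborhoods. So there is a compact, relatively open subset $K'$ of $H\setminus X_1$ with $K\subset K'\subset X_2$. Choose $\chi\in\D(X_2)$ which equals $1$ near $K'$ and whose support meets $H\setminus X_1$ only in $K'$. Then $\supp d\chi\cap H\subset X_1$. By compactness, the same inclusion holds with a thin closed slab about $H$ in place of $H$.

Take $v\in\E_{\check P}(\R^d)$ supported in this slab with $v(x_0)\neq0$. Then $\phi=\check P(D)(\chi v)$ belongs to $\D(X_1)$ and annihilates $\D'_P(X_2)$. On the other hand, a fundamental solution $g$ of $P(D)$ with pole at $x_0$ belongs to $\D'_P(X_1)$, and $\langle g,\phi\rangle=v(x_0)\neq0$. This contradicts the density.

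(b) Suppose that $G\subset F_2$ is such a component, and let $x_0\in G$. Take $v\in\E_{\check P}(\R^d)$ with $v(x_0)\neq0$ and $\supp v\subset\Sigma$, and put $u=1_Gv$. Then $u$ has compact support in $F_2$. Near each point outside $F_1$, it coincides with $v$ or with $0$. Hence $\supp\check P(D)u\subset F_1$, while $x_0\in\supp u\setminus F_1$. This contradicts Theorem \ref{thm:dual}(a).
\end{proof}

For a single characteristic direction, the next result is a consequence of Holmgren's theorem, and it is used in this form in \cite{Kal21,CK1}. For several directions we also need the propagation of analytic singularities.

\begin{prop}\label{prop:sufficient}
Let $P$ be of class $\mathcal F$, let $u\in\E'(\R^d)$, and let $Z\subset\R^d$ be any set disjoint from $\supp P(D)u$. If $Z$ meets $\supp u$, there is a characteristic hyperplane $H$ such that $\supp u$ contains a connected component of $Z\cap H$.
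\end{prop}

\begin{proof}
Let $\R N_0$ be a characteristic direction such that all the others are nondegenerate. Let $T$ be the closed set of those $x$ for which $(x,N)\in\WF(u)$ for some characteristic $N\notin\R N_0$. Suppose that $T$ contains a point $x\in Z$, and let $H$ be the hyperplane through $x$ with the corresponding normal $N$. By Theorem \ref{thm:micro}(b), the component of $Z\cap H$ through $x$ lies in $T\subset\supp u$, and we are done.

So we may assume that $Z$ lies in the open set $X=\R^d\setminus(T\cup\supp P(D)u)$. Over $X$, all covectors in $\WF(u)$ are multiples of $N_0$. We claim that a segment $[x_0,x_1]\subset X$ orthogonal to $N_0$ with $x_0\notin\supp u$ also has $x_1\notin\supp u$.

Assume that $x_1\in\supp u$, and put $x_s=x_0+s(x_1-x_0)$ for $0\leq s\leq1$. Let $B_s$ be the closed ball with center $x_s$ and radius $\delta(2-s)$. We take $\delta>0$ so small that all $B_s$ lie in $X$ and $B_0$ misses $\supp u$. Let $s>0$ be minimal such that $B_s$ contains a point $z\in\supp u$. By minimality the interior of $B_s$ misses $\supp u$, so $z-x_s$ is a multiple of $N_0$ by Theorem \ref{thm:micro}(a). Therefore the function $s'\mapsto|z-x_{s'}|-\delta(2-s')$ vanishes at $s$ and has derivative $\delta>0$ there. Thus $z\in B_{s'}$ for some $s'<s$, a contradiction.

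Now let $x\in Z\cap\supp u$, and let $H$ be the hyperplane through $x$ with normal $N_0$. By the claim, $\supp u$ contains the component of $X\cap H$ through $x$, and hence also that of $Z\cap H$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A, $P$ has thin solutions for every characteristic unit vector. So (i) implies (iii) by Proposition \ref{prop:necessary}(a). By Theorem \ref{thm:dual}(b), (ii) implies (i).

Assume (iii), and let $u\in\E'(X_2)$ with $\supp\check P(D)u\subset X_1$. We apply Proposition \ref{prop:sufficient} to $\check P$ and $Z=\R^d\setminus X_1$. If $\supp u$ were not contained in $X_1$, it would contain a component of $H\setminus X_1$ for some characteristic $H$. This component would be compact and lie in $X_2$, contrary to (iii). Hence $\supp u\subset X_1$, and (ii) follows from Theorem \ref{thm:dual}(b).
\end{proof}

\begin{proof}[Proof of Theorem D]
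Assume (i). Proposition \ref{prop:sufficient}, applied to $\check P$ and $Z=\R^d\setminus F_1$, gives the support condition of Theorem \ref{thm:dual}(a), and hence (ii). By Theorem A and Proposition \ref{prop:necessary}(b), (ii) implies (iii). Under the additional hypotheses, every bounded component of $H\setminus F_1$ lies in a bounded component of $\Sigma\setminus F_1$ for some open slab $\Sigma$ about the characteristic hyperplane $H$, by \cite[Proposition 22]{CK1}. So in this case (iii) implies (i).
\end{proof}

\begin{remark}\label{rem:general}
Irreducibility of $P_m$ was used only to provide thin solutions. Theorems C and D therefore hold for every $P$ of class $\mathcal F$ such that, for each characteristic $N$, some factor of $P$ satisfies condition (i) of Theorem A or one of the conditions of Theorem B.
\end{remark}

Our last result shows that some hypothesis of this kind is indispensable, even for a single nondegenerate characteristic direction.

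\begin{example}
Let $d=3$ and $P_4(\xi)=(\xi_1^2+\xi_2^2+\xi_3^2)(\xi_2^2+\xi_3^2)$. The only characteristic direction is $\R e_1$, and it is nondegenerate.

First let $Q=P_4+\xi_1^3+\xi_2^3+b$ with $b\in\C$. The cubic term does not vanish at the singular points $[1:0:0]$ and $[0:1:\pm i]$ of the curve $\{P_4=0\}$. So, for all but finitely many $b$, the projective zero set of $Q$ is a smooth quartic surface. The only curve at infinity which misses $p$ is a smooth conic, and its self-intersection is $-2$ by the adjunction formula. Thus there is a negative end. By Remark \ref{rem:general}, Theorems C and D hold for $Q$. In particular, if $G\subset\R^2$ is an open annulus, the restrictions of $\D'_Q(\R^3)$ are not dense in $\D'_Q(\R\times G)$.

Now let $P=P_4-1=\check P$. We claim that for \emph{every} open $G\subset\R^2$ the pair $(\R\times G,\R^3)$ satisfies (i) and (ii) of Theorem C, and that for \emph{every} closed $F\subset\R^2$ the pair $(\R\times F,\R^3)$ is a $P$-Runge pair for smooth Whitney jets. By Theorem \ref{thm:dual} and regularization, it suffices to show that a function $u\in\D(\R^3)$ with $P(D)u=0$ in an open cylinder $\R\times O$ vanishes in that cylinder.

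Let $w(\lambda,y)$ be the Fourier transform of $u$ in $t$. For real $\lambda$ and $y\in O$ we have
\[(\Delta_y-\mu_+)(\Delta_y-\mu_-)w=0,\qquad\mu_\pm=\tfrac12\big(\lambda^2\pm\sqrt{\lambda^4+4}\,\big),\]
where $\mu_+\geq\lambda^2$ and $|\mu_-|\leq1$. The function $v=(\Delta_y-\mu_-)w$ is bounded uniformly in $\lambda\in\R$, and $\Delta_yv=\mu_+v$ in $O$. Fix $y\in O$. The mean of $v$ over a small circle of radius $\rho$ about $y$ equals $I_0(\rho\sqrt{\mu_+})\,v(\lambda,y)$, where $I_0$ is the modified Bessel function. Hence $|v(\lambda,y)|\leq Ce^{-c|\lambda|}$. It follows that
\[h(\lambda)=4v\,(\Delta_y-\mu_+)w=(2\Delta_yw-\lambda^2w)^2-(\lambda^4+4)\,w^2\]
decays exponentially on the real axis.

The last expression shows that $h$ is the Fourier transform of a test function. By the decay of $h$, this test function is real analytic, so $h=0$. Since $\lambda^4+4$ has simple zeros, it is not the square of a meromorphic function. Therefore the entire function $w(\cdot,y)$ vanishes identically, which proves the claim.
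\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, ``Compact complex surfaces'', second edition, Springer, Berlin, 2004.

\bibitem{BS} J.-M.~Bony, P.~Schapira, \emph{Propagation des singularit\'es analytiques pour les solutions des \'equations aux d\'eriv\'ees partielles}, Ann.~Inst.~Fourier {\bf 26} (1976), no.~1, 81--140.

\bibitem{CK1} T.~Cia\'s, T.~Kalmes, \emph{Runge type approximation results for spaces of smooth Whitney jets}, Ann.~Mat.~Pura Appl.~(2026), doi:10.1007/s10231-026-01655-7.

\bibitem{CK2} T.~Cia\'s, T.~Kalmes, \emph{From zero solutions with partially bounded supports to solvability and Runge approximation for partial differential equations}, arXiv:2607.19272.

\bibitem{Coh} D.K.~Cohoon, \emph{A characterization of the linear partial differential operators $P(D)$ which admit a nontrivial $C^\infty$ solution with support in an open prism with bounded cross section}, J.~Differential Equations {\bf 8} (1970), 195--201.

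\bibitem{Goo} J.E.~Goodman, \emph{Affine open subsets of algebraic varieties and ample divisors}, Ann.~of Math.~{\bf 89} (1969), 160--183.

\bibitem{Gra} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math.~Ann.~{\bf 146} (1962), 331--368.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ.~Math.~IH\'ES {\bf 8} (1961).

\bibitem{Hor1} L.~H\"ormander, ``The analysis of linear partial differential operators I'', second edition, Springer, Berlin, 1990.

\bibitem{Jon} B.F.~Jones, Jr., \emph{An approximation theorem of Runge type for the heat equation}, Proc.~Amer.~Math.~Soc.~{\bf 52} (1975), 289--292.

\bibitem{Kal21} T.~Kalmes, \emph{An approximation theorem of Runge type for kernels of certain non-elliptic partial differential operators}, Bull.~Sci.~Math.~{\bf 170} (2021), Paper No.~103012.

\bibitem{Lax} P.D.~Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm.~Pure Appl.~Math.~{\bf 9} (1956), 747--766.

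\bibitem{Laz} R.~Lazarsfeld, ``Positivity in algebraic geometry I'', Springer, Berlin, 2004.

\bibitem{Mal} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann.~Inst.~Fourier {\bf 6} (1955/56), 271--355.

\bibitem{Mal67} B.~Malgrange, ``Ideals of differentiable functions'', Oxford University Press, London, 1967.

\bibitem{Mon} P.~Mondal, \emph{Analytic compactifications of $\C^2$ part I -- curvettes at infinity}, arXiv:1110.6905.

\bibitem{Tre} F.~Tr\`eves, ``Locally convex spaces and linear partial differential equations'', Springer, New York, 1967.

\bibitem{Xie} J.~Xie, \emph{Intersections of valuation rings in $k[x,y]$}, Proc.~Lond.~Math.~Soc.~{\bf 111} (2015), 240--274.

\end{thebibliography}
}
\end{document}
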